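\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\len}{\mathsf{len}}

\title[Linked partition ideals and product sides]{Linked partition ideals and the product sides of Rogers--Ramanujan type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

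\begin{document}

\begin{abstract}
We ask which congruence conditions can stand on the product side of a partition identity of Rogers--Ramanujan type, the sum side being a linked partition ideal with initial conditions. We show that the allowed residues must satisfy the condition that defines Hodge classes on Fermat varieties. Conversely, we construct a sum side for every set of nonzero residues that is closed under negation, such as $\pm1$ modulo $M$, and more generally for every set generated by the reflection and multiplication relations of the gamma function. This classifies the product sides completely for symmetric sets and for prime power moduli, and up to $2$-torsion for all moduli.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partition} $\lambda$ is a finite multiset of positive integers, called its \emph{parts}. We write $|\lambda|$ for their sum, $\len(\lambda)$ for their number, and $f_n$ for the multiplicity of the part $n$. Raising every part by $m$ gives the partition $\phi^m(\lambda)$. The generating function of a set of partitions is $\sum_\lambda q^{|\lambda|}$. For the partitions with all parts in a set $S$ of positive integers, it equals
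\[
P_S=P_S(q):=\prod_{n\in S}\frac1{1-q^n}.
\]
Throughout, $S$ is a nonempty union of residue classes modulo $M$, and $\N=\{0,1,2,\ldots\}$.

An identity of Rogers--Ramanujan type states that $P_S$ also counts partitions under \emph{gap conditions}. To make this precise, we call a nonempty set $\cI$ of partitions a \emph{local ideal} if it is closed under removing parts and, for some $T\ge1$,
\begin{enumerate}
\item[(L1)] no part occurs more than $T$ times in a member of $\cI$;
\item[(L2)] a partition lies in $\cI$ as soon as this holds for each of its subpartitions whose parts differ by at most $T$;
\item[(L3)] if all parts of $\lambda$ exceed $T$, then $\lambda\in\cI$ if and only if $\phi^T(\lambda)\in\cI$.
\end{enumerate}
Thus $\cI$ is obtained by forbidding finitely many patterns together with their images under $\phi^T,\phi^{2T},\ldots$, and finitely many further patterns. These are the \emph{linked partition ideals} of Andrews~\cite{And1974,And1998}, with initial conditions allowed on the parts up to $T$. We say that $S$ \emph{admits an identity} if $P_S$ is the generating function of a local ideal.

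Euler's theorem says that the odd numbers admit an identity, and the Rogers--Ramanujan identities say the same of the classes $\pm1$ and of the classes $\pm2$ modulo $5$. Gordon~\cite{Gor1961} and Bressoud~\cite{Bre1979} treated the complement of the classes $0,\pm i$ for a general modulus. Kanade and Russell~\cite{KR2015,KR2019} found further sets by computer, several of them not closed under negation; see~\cite{Miz2026,Ros2019,Xia2026} for proofs. Nevertheless, such identities are regarded as scarce~\cite{HLOP2026}. Lehmer~\cite{Leh1946} and Alder~\cite{Ald1948} showed long ago that the obvious continuation, with a minimal gap $d\ge3$ between parts, has no product side.

Andrews~\cite[Chapter~8]{And1998} asked for a description of the classes of equinumerous partition ideals, and in particular of those containing an ideal of order one, such as the partitions with parts in $S$. The method of linked partition ideals, as used in~\cite{Che2020,CL2020} and most recently by Chern~\cite{Che2026} for Russell's three-colored partitions, starts from a given sum side and looks for its generating function. The automata of Bartholdi~\cite{Bar2026} serve to certify a given identity. In this work we start from $S$ and ask whether any sum side exists. To our knowledge, no general criterion was known in either direction, and we know of no earlier local ideal even for the classes $\pm1$ modulo $7$.

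We say that $S$ is \emph{balanced} if it contains no multiple of $M$ and
\begin{equation}\label{eq:balanced}
\sum_{\substack{a\in S\\0<a<M}}\left(\left\{\frac{ka}M\right\}-\frac12\right)=0\qquad\text{for every $k$ coprime to $M$},
\end{equation}
where $\{\cdot\}$ is the fractional part. This is the condition that singles out Hodge classes on Fermat varieties~\cite{Shi1979}, and under which products of the values $\Gamma(a/M)$ are algebraic up to a power of $\pi$~\cite{KO1979}.

\begin{theorem}\label{th:nec}
If $S$ admits an identity, then $S$ is balanced. The same conclusion holds if $P_S$ is the generating function of a span one linked partition ideal in any number of colors, with or without initial conditions.
\end{theorem}

For the converse, consider the free abelian group on the symbols $[x]$ with $x\in\Q/\Z$ and $x\ne0$. An element is \emph{standard} if it is an integer combination of the \emph{reflection} and \emph{multiplication relations}
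\begin{equation}\label{eq:rel}
[x]+[-x],\qquad\qquad [x]-\sum_{ky=x}[y]\quad(k\ge1).
\end{equation}
If $S$ contains no multiple of $M$, we put $[S]:=\sum_{a\in S,\,0<a<M}[a/M]$.

\begin{theorem}\label{th:suf}
Suppose that $S$ contains no multiple of $M$. If $[S]$ is standard, then $S$ admits an identity. More generally, $S$ admits an identity if $[S]-[S']$ is standard for some $S'$ that admits one.
\end{theorem}

The two theorems nearly meet, and they lead to the following classification.

\begin{theorem}\label{th:class}
Let $S$ be a nonempty union of residue classes modulo $M$.
\begin{enumerate}
\item[(i)] If the residues of $S$ are closed under negation, then $S$ admits an identity if and only if it contains no multiple of $M$.
\item[(ii)] If $M$ is a prime power or twice a prime power, then $S$ admits an identity if and only if it is balanced. For prime $M$, this means that its residues are nonzero and closed under negation.
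\item[(iii)] If $M$ is arbitrary and $S$ contains no multiple of $M$, then $S$ is balanced if and only if $S\cup MS$ admits an identity.
\end{enumerate}
\end{theorem}

For example, the parts congruent to $\pm1$ modulo $d+3$ have a sum side for every $d$, although a minimal gap $d\ge3$ does not provide one. The classes $1,5,7,9$ modulo $11$ satisfy \eqref{eq:balanced} for $k=1,2,3,4$, but fail it for $k=5$ and so have no sum side. Among the sets of four residues modulo $9$, the only balanced ones that are not closed under negation are $\{2,3,5,8\}$ and $\{1,4,6,7\}$. These are exactly the two asymmetric products modulo $9$ in~\cite{Xia2026}.

We point out three limitations. Our ideals are explicit, but their modulus $T$ is very large. Their initial conditions may permit small patterns whose translates are forbidden, whereas the classical initial conditions only forbid. Finally, for general $M$ we do not decide the sets that are balanced but not standard; see Section~\ref{sec:class}.

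We fix the framework in Section~\ref{sec:lpi}, with the classes $\pm1$ modulo $7$ as a warm-up. In Section~\ref{sec:walks} we turn weighted walks into linked partition ideals, and in Section~\ref{sec:theta} we apply this to a theta quotient. This gives colored sum sides in Section~\ref{sec:colored}, and removing the colors in Section~\ref{sec:uncolor} completes the proof of Theorem~\ref{th:suf}. Theorem~\ref{th:nec} is proven in Section~\ref{sec:nec} by a $p$-adic study of the asymptotic expansion at $q=1$, and Theorem~\ref{th:class} in Section~\ref{sec:class}.

\section{Linked partition ideals: initial conditions and a warm-up}\label{sec:lpi}

It is convenient to remember only the numerical data of a linked partition ideal.

\begin{definition}\label{def:system}
A \emph{linked system} consists of
\begin{itemize}
\item a finite set of \emph{heads} and a finite set $\Pi$ of \emph{letters}, each with a distinguished element $\varnothing$;
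\item a positive integer $o(\pi)$ for each head or letter $\pi\ne\varnothing$, and a positive integer $d(\pi)$ for each letter $\pi\neq\varnothing$, with $o(\varnothing)=d(\varnothing)=0$;
\item a \emph{linking set} $\cL(\pi)\subseteq\Pi$ for each head or letter $\pi$, such that $\varnothing\in\cL(\pi)$ always holds and $\cL(\varnothing)=\Pi$.
\end{itemize}
A \emph{chain} is a sequence $(\eta;\pi_0,\pi_1,\ldots)$ in which $\eta$ is a head, every later term lies in the linking set of its predecessor, and almost all terms are $\varnothing$. Its \emph{size} is
\[
o(\eta)+\sum_{n\ge0}\big(d(\pi_n)n+o(\pi_n)\big).
\]
We denote by $\cC$ the set of generating functions, by size, of the chains of linked systems.
\end{definition}

A colored span one linked partition ideal of modulus $T$, as in~\cite[Section~2]{Che2026}, is a linked system. The first block is the head, and a later block $\pi$ is a letter with $d(\pi)=T\len(\pi)$ and $o(\pi)=|\pi|+T\len(\pi)$. Initial conditions affect only the heads and their linking sets.

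The generating function of a local ideal also lies in $\cC$. To see this, cut the parts into blocks of length $T$. There are finitely many possible blocks by (L1), membership is decided by pairs of consecutive blocks by (L2), and the rule is the same from the second block on by (L3). Closure under removing parts gives the requirements on $\varnothing$.

The set $\cC$ is closed under products, by taking pairs of heads and pairs of letters. It is also closed under the dilations $q\mapsto q^k$.

A \emph{progression} is a set $X=\{n\ge1:n\equiv a\bmod m\}$. It is determined by its \emph{modulus} $m$ and its \emph{type} $a/m\in\Q/\Z$. The \emph{denominator} of a type is its order in $\Q/\Z$, and it divides the modulus. The progression $kX$ has the same type as $X$, and
\begin{equation}\label{eq:glaisher}
\frac{P_X}{P_{kX}}=\prod_{n\in X}\big(1+q^n+\cdots+q^{(k-1)n}\big)\in\cC.
\end{equation}
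A progression of type $x$ and modulus $m$ \emph{splits} into $k$ progressions of modulus $km$, whose types are the $k$ solutions of $ky=x$.

\begin{lemma}\label{le:supply}
Let $X$ be a progression of nonzero type, and let $r\ge0$. There is an integer $D\ge2$ with the following property. If the denominators of $y_1,\ldots,y_r\in\Q/\Z$ are divisible by $D$, then successive splittings turn $X$ into more than $r$ progressions of nonzero type, the first $r$ of which have the types $y_1,\ldots,y_r$.
\end{lemma}

\begin{proof}
Split $X$ into $r+1$ progressions, and let $D$ be their modulus. The type $x_i$ of the $i$th one satisfies $Dx_i=0$. Hence $x_i=k_iy_i$ for some $k_i\ge1$, and we split the $i$th progression into $k_i$ pieces. No piece has type $0$, because the type of $X$ is a multiple of its type.
\end{proof}

We need two classical identities. The case $X=\{1,2,\ldots\}$ of \eqref{eq:glaisher} is Glaisher's theorem: the integers not divisible by $N$ admit an identity. Next, let $k\ge3$ and $0<i<k$. Bressoud~\cite{Bre1979} proved that the partitions with no part congruent to $0$ or $\pm i$ modulo $2k$ are equinumerous with those satisfying $f_1<i$ and, for all $n\ge1$,
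\[
f_n+f_{n+1}\le k-1,\qquad nf_n+(n+1)f_{n+1}\equiv i-1\ (\mathrm{mod}\ 2)\ \text{ if }f_n+f_{n+1}=k-1.
\]
The latter partitions form a local ideal.

As a warm-up, write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and let $G_2$ and $G_3$ be Gordon's products omitting the classes $0,\pm2$ and $0,\pm3$ modulo $7$. Then
\[
\frac1{(q;q^7)_\infty(q^6;q^7)_\infty}=G_2\cdot G_3\cdot\frac{(q;q)_\infty}{(q^7;q^7)_\infty}.
\]
The first two factors lie in $\cC$. The last is the \emph{reciprocal} of Glaisher's product and has negative coefficients. We shall see in the next two sections that it lands in $\cC$ after a dilation and a multiplication by suitable factors \eqref{eq:glaisher}. By Lemma~\ref{le:supply}, these factors can be borrowed from any product side.

\section{Linked partition ideals: weighted walks}\label{sec:walks}

In a linked system, every letter may follow $\varnothing$. Recurrences for $q$-series seldom have this property, and in this section we restore it.

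Consider a finite directed multigraph with a distinguished vertex $0$, whose edges carry monomials $x^dq^o$ with $d\in\N$ and $o\in\Z$. An edge with $d=0$ is \emph{idle}. We call the graph \emph{synchronizing} if
\begin{itemize}
\item exactly one idle edge leaves each vertex, and its monomial is $1$;
\item the idle edge at $0$ is a loop, and following idle edges from any vertex leads to $0$;
\item every vertex can be reached from $0$.
\end{itemize}
Let $A(x)$ be the weighted adjacency matrix. Let $F_s(x)$ be the total weight of the infinite walks from $s$ with finitely many non-idle edges, where $x$ is replaced by $xq^n$ in the monomial of the edge taken at time $n\ge0$. The column vector $F=(F_s)$ satisfies $F(x)=A(x)F(xq)$, and $F_s(q^n)\to1$ in $\Z((q))$ as $n\to\infty$. Iteration shows that these two properties determine the sequence $F(q^n)$.

\begin{lemma}\label{le:walks}
Take a synchronizing graph and elements $U_s\in\N[q,q^{-1}]$ such that $\Phi(q)=\sum_sU_sF_s(1)$ lies in $1+q\N[[q]]$. There is an integer $r\ge0$ with the following property. For every $D\ge2$, there are progressions $Z_1,\ldots,Z_r$, whose types have denominators divisible by $D$, such that
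\begin{equation}\label{eq:walks}
\Phi(q^{2D})\prod_{j=1}^r\frac{P_{Z_j}}{P_{2Z_j}}\in\cC.
\end{equation}
\end{lemma}

\begin{proof}
Degrees refer to $x$, and inequalities between polynomials are coefficientwise.

\emph{Step 1.} Let $\nu(t)$ be the least degree of a walk from $0$ to $t$, and take $B$ large. By padding with loops at $0$, we can fix for each $t$ a walk $\omega_t$ of length $B$ and degree $\nu(t)$ from $0$ to $t$.

Let $\omega$ be any walk of length $B$ from $s$ to $t$. If $\deg\omega>\nu(t)$, its weight is that of $\omega_t$ times a monomial of positive degree. If $\deg\omega\le\nu(t)$, then $\omega$ contains a long run of idle edges and therefore visits $0$. The portion after this visit already has degree at least $\nu(t)$, so the portion before it is idle. Replacing that portion by loops at $0$ gives a walk from $0$ to $t$ of the same weight. For fixed $s$, this replacement is injective.

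We now regard the walks of length $B$ as single edges, and multiply their degrees by $B$. This does not change $F_s(1)$. All idle edges now end at $0$, and there are monomials $\mu_1,\ldots,\mu_h$ of positive degree with
\[
A_{st}\le(1+\mu_1+\cdots+\mu_h)A_{0t}\qquad\text{for all $s$ and $t$}.
\]
We put $r=2h$.

\emph{Step 2.} Substitute $(x,q)\mapsto(x^{2D},q^{2D})$ everywhere, and keep the names $A$, $F$, $U$, $\Phi$ and $\mu_j$. Each $\mu_j$ now has the form $x^{2Dd}q^{2Do}$, so it is the product of $\mu_j'=x^Dq$ and $\mu_j''=x^{D(2d-1)}q^{2Do-1}$. With
\[
b(x):=\prod_{j=1}^h(1+\mu_j')(1+\mu_j''),
\]
we have $A_{st}\le bA_{0t}$. To each of the $r$ factors $1+x^{d'}q^{o'}$ of $b$, attach the progression $o'\bmod d'$. These are the $Z_j$. Their denominators are divisible by $D$, since $D\mid d'$ and $o'\equiv\pm1\pmod D$. For large $n_0$,
\begin{equation}\label{eq:beta}
\prod_{j=1}^r\frac{P_{Z_j}}{P_{2Z_j}}=\beta(q)\prod_{n\ge n_0}b(q^n)\qquad\text{with }\beta\in1+q\N[q].
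\end{equation}

\emph{Step 3.} Put $C(x)=\prod_{n\ge1}b(xq^n)$, and define $\widetilde F_0=bCF_0$ and $\widetilde F_s=CF_s$ for $s\ne0$. Then $\widetilde F(x)=\widetilde A(x)\widetilde F(xq)$, where $\widetilde A$ arises from $A$ by multiplying row $0$ by $b(x)$ and every column $t\ne0$ by $b(xq)$. Hence
\[
\widetilde A_{st}\le\widetilde A_{0t}\qquad\text{for all $s$ and $t$}.
\]
Moreover, the part of $\widetilde A_{st}$ of degree zero is $1$ if $t=0$, and vanishes otherwise.

Write each $\widetilde A_{0t}$ as a sum of monic monomials, with repetitions, and declare each summand a letter with \emph{target} $t$. The only letter of degree zero is $\varnothing$. For every vertex $s$, the last inequality lets us choose a set $\cL_s$ of letters whose members with target $t$ add up to $\widetilde A_{st}$. Then $\varnothing\in\cL_s$, and $\cL_0$ contains all letters. We give a letter $x^dq^o$ with target $t$ the data $(d,o+dn_0)$ and the linking set $\cL_t$. These data are positive for letters other than $\varnothing$ when $n_0$ is large. By the uniqueness noted above, $\widetilde F_s(q^{n_0})$ counts the linked sequences $\pi_0,\pi_1,\ldots$ with $\pi_0\in\cL_s$.

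\emph{Step 4.} Let $U'=UA(1)A(q)\cdots A(q^{n_0-1})$, so that $\Phi=\sum_sU'_sF_s(q^{n_0})$. For large $n_0$ we have $F_s(q^{n_0})\in1+q\N[[q]]$, which forces $\sum_sU'_s\in1+q\N[q]$. After increasing $n_0$ by one, the term $1$ belongs to $U'_0$, because idle edges end at $0$. By \eqref{eq:beta}, the series in \eqref{eq:walks} equals
\[
\beta U'_0\widetilde F_0(q^{n_0})+\sum_{s\ne0}\beta\,b(q^{n_0})U'_s\widetilde F_s(q^{n_0}).
\]
We take the monomials of the coefficient of $\widetilde F_s(q^{n_0})$ as heads with linking set $\cL_s$. This gives the required linked system.
\end{proof}

\section{A theta quotient}\label{sec:theta}

Fix integers $N,D_0\ge2$, and put $Q=q^{D_0}$. We study
\begin{equation}\label{eq:theta}
\Theta(q):=(-q;Q)_\infty(-Q/q;Q)_\infty\frac{(Q;Q)_\infty}{(Q^N;Q^N)_\infty}
=\frac1{(Q^N;Q^N)_\infty}\sum_{k\in\Z}q^kQ^{\binom k2}.
\end{equation}
The second form comes from Jacobi's triple product, and it shows that $\Theta\in1+q\N[[q]]$.

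\begin{lemma}\label{le:theta}
The series $\Theta$ has the form required of $\Phi$ in Lemma~\ref{le:walks}.
\end{lemma}

\begin{proof}
Put $u=Q^N$ and $z=q^NQ^{\binom N2}$. For $a,b\in\Z$, define
\[
\cS(a,b):=\sum_{m,n\ge0}\frac{z^{m-n}u^{N\binom m2+N\binom n2-(N-1)mn+am+bn}}{(u;u)_m(u;u)_n}.
\]
The quadratic form is positive definite, so this is a Laurent series in $q$.

When $a+b=N$, the exponent of $u$ equals $N\binom c2+ac+mn$ with $c=m-n$. Sorting partitions by their Durfee rectangles gives the classical identity
\[
\sum_{m-n=c}\frac{u^{mn}}{(u;u)_m(u;u)_n}=\frac1{(u;u)_\infty}.
\]
Now write $k=Nc+a$ in \eqref{eq:theta} and use $\binom k2=N^2\binom c2+Nac+c\binom N2+\binom a2$. We obtain
\begin{equation}\label{eq:dissect}
\Theta(q)=\sum_{a=0}^{N-1}q^aQ^{\binom a2}\cS(a,N-a).
\end{equation}

Cancelling $1-u^m$ or $1-u^n$ against the denominator gives
\begin{align}
\cS(a,b)&=\cS(a+1,b)+zu^a\,\cS(a+N,b-N+1),\label{eq:rec1}\\
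\cS(a,b)&=\cS(a,b+1)+z^{-1}u^b\,\cS(a-N+1,b+N).\label{eq:rec2}
\end{align}
These are instances of Chern's recurrence for multiple $q$-summations, and we iterate them in the manner of~\cite{Che2020,Che2026}. Let $\delta=a-b$. We apply \eqref{eq:rec1} if $\delta\le0$, and \eqref{eq:rec2} if $\delta\ge1$. Each application raises $a+b$ by $1$, changes the parity of $\delta$, and keeps $\delta$ in the interval $[2-2N,2N-1]$. This interval contains all values of $\delta$ in \eqref{eq:dissect}.

The first term of each recurrence moves $\delta$ by one unit, until $\delta$ alternates between $0$ and $1$. The second term sends $0$ to $2N-1$ and $1$ to $2-2N$. Hence every value in the interval can be reached from the cycle $\{0,1\}$.

Take as vertices the values $\delta\equiv N\pmod2$, and as edges the four outcomes of two successive applications. At time $n$ we have $a+b=N+2n$, so a factor $zu^a$ or $z^{-1}u^b$ is a power of $q$ times $x^{D_0N}$ with $x=q^n$. The graph is synchronizing, its distinguished vertex being the one in $\{0,1\}$. Since $\cS(a,b)\to1$ as $n\to\infty$, we have $\cS(a,N-a)=F_{2a-N}(1)$. The lemma follows from \eqref{eq:dissect}.
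\end{proof}

\section{Colored sum sides}\label{sec:colored}

In this section, bold letters denote finite sums of symbols $[x]$ with $x\neq0$ and with nonnegative coefficients. We write $\bx\sim\by$ if one can pass from $\bx$ to $\by$ by repeatedly replacing $[x]$ with $\sum_{ky=x}[y]$, or the reverse. A \emph{pair} is a sum $[y]+[-y]$, and $\Sigma_N:=\sum_{a=1}^{N-1}[a/N]$. Note that $[1/2]\sim[1/4]+[3/4]$ is equivalent to a pair.

We call $\bx=[x_1]+\cdots+[x_r]$ \emph{realizable} if $P_{X_1}\cdots P_{X_r}\in\cC$ for some progressions $X_i$ of types $x_i$. The choice of progressions is immaterial. Indeed, let $Y_i$ be other progressions of the same types, and let $m$ be a common multiple of their moduli. Then $mX_i=k_iY_i$ for some integers $k_i$, and by \eqref{eq:glaisher},
\[
\prod_iP_{Y_i}=\prod_i\frac{P_{Y_i}}{P_{k_iY_i}}\cdot\prod_iP_{X_i}(q^m)\in\cC.
\]
It follows that realizability is invariant under $\sim$. Sums of realizable elements are realizable, and so are $0$ and $\Sigma_N$.

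\begin{lemma}\label{le:cancel}
Let $\bx\ne0$. If $\bx+\Sigma_N$ is realizable for some $N\ge2$, then so is $\bx$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:supply}, there is $D_0$ with $\bx\sim\bx'+[1/D_0]+[-1/D_0]$ and $\bx'\ne0$. Form $\Theta$ with these $N$ and $D_0$, and let $r$ be the integer provided by Lemmas~\ref{le:walks} and~\ref{le:theta}. Apply Lemma~\ref{le:supply} with this $r$ to a term of $\bx'$, obtaining $D$. Let $Z_1,\ldots,Z_r$ be the progressions of Lemma~\ref{le:walks} for this $D$, with types $z_j$. Then
\[
\bx\sim\bx''+\bc,\qquad\text{where }\bc=[1/D_0]+[-1/D_0]+[z_1]+\cdots+[z_r].
\]
By the product in \eqref{eq:theta}, the series $\Theta(q^{2D})\prod_jP_{Z_j}/P_{2Z_j}\in\cC$ has the form $\prod P_X/\prod P_Y$. The types of the progressions $X$ add up to $\bc$, and those of the $Y$ add up to $\bc+\Sigma_N$.

Let $P''$ be a product over progressions with types $\bx''$. Then $P''\prod P_Y\in\cC$ by hypothesis. Multiplying the two series gives $P''\prod P_X\in\cC$.
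\end{proof}

\begin{lemma}\label{le:pairs}
Every pair is realizable. If $\bx\ne0$ and the sum of $\bx$ and a pair is realizable, then so is $\bx$.
\end{lemma}

\begin{proof}
Since $[1/2]$ is equivalent to a pair, it suffices to treat pairs with $y\ne1/2$. Write $\pm y=\pm i/N$ with $N=2k\ge6$ and $0<i<k$. By Bressoud's theorem, $\Sigma_N-[y]-[-y]$ is realizable. If $\bx+[y]+[-y]$ is realizable, then so is the sum $\bx+\Sigma_N$ of these two elements. Lemma~\ref{le:cancel} now gives the second assertion.

For the first, note that $\Sigma_N$ is realizable and is equivalent to $[y]+[-y]$ plus further pairs. These can be removed one at a time.
\end{proof}

\begin{proposition}\label{pr:colored}
If $\bx\ne0$, $\by$ is realizable, and $\bx-\by$ is standard, then $\bx$ is realizable.
\end{proposition}

\begin{proof}
Write $\bx-\by$ as a combination of the relations \eqref{eq:rel}, and move the negative terms to the other side. This gives $\bx+\mathbf u+\bc\sim\by+\mathbf v+\bc$ for some $\bc$, where $\mathbf u$ and $\mathbf v$ are sums of pairs. After adding to both sides the image of $\bc$ under $[x]\mapsto[-x]$, we may assume that $\bc$ is a sum of pairs too. By Lemma~\ref{le:pairs}, the right-hand side is realizable, and the pairs on the left-hand side can be removed.
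\end{proof}

\section{Removing the colors}\label{sec:uncolor}

We now simulate each head and each letter by four ordinary parts. Let $\Delta_0\subset\Delta_1$ be the following sets of monomials in $y_1,y_2,y_3,y_4$:
\begin{align*}
\Delta_0&:=\{\text{divisors of }y_1^3y_2y_4,\ \text{of }y_1^3y_3y_4,\ \text{or of }y_1^3y_4^3\},\\
\Delta_1&:=\{\text{divisors of }y_1^3y_2y_4^5,\ \text{of }y_1^3y_3y_4,\ \text{or of }y_1^7y_4\}.
\end{align*}

\begin{lemma}\label{le:gadget}
Suppose that $y_4^2=y_2y_3$ and $y_1^4=y_2^3y_3$, and put
\[
W=(1+y_1+y_1^2+y_1^3)(1+y_2)(1+y_3)(1+y_4).
\]
Then the members of $\Delta_0$ add up to $W$, and those of $\Delta_1\setminus\Delta_0$ add up to $y_2^2y_3W$.
\end{lemma}

\begin{proof}
The two sums are $(1+y_1+y_1^2+y_1^3)(1+y_4)$ times
\[
1+y_2+y_3+y_4^2\qquad\text{and}\qquad y_2y_4^2+y_1^4+y_4^4+y_2y_4^4,
\]
respectively. The relations turn these into $(1+y_2)(1+y_3)$ and $y_2^2y_3(1+y_2)(1+y_3)$.
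\end{proof}

\begin{theorem}\label{th:uncolor}
If $S$ contains no multiple of $M$ and $P_S\in\cC$, then $S$ admits an identity.
\end{theorem}

\begin{proof}
Take a linked system with generating function $P_S$. Below, $\pi$ runs over its heads and letters other than $\varnothing$, and $i$ runs from $1$ to $4$. We put $d(\pi)=1$ for these heads.

\emph{Step 1: the parts.} Let $b_\pi=3d(\pi)$, and put
\[
(a_{\pi,i})_i=g_\pi\cdot(1,4,-8,-2),\qquad (k_{\pi,i})_i=b_\pi\cdot(4,2,2,2).
\]
The positive integers $g_\pi$ are chosen so that all the numbers $a_{\pi,i}$ and $k_{\pi,i}a_{\pi,i}$ are distinct. For a single $\pi$ this holds because $b_\pi\ge3$, and we let the $g_\pi$ grow rapidly.

Apply Lemma~\ref{le:supply} to one residue class of $S$, with $r$ the number of indices $(\pi,i)$. Replace the resulting $D$ by a multiple of it that is divisible by all $k_{\pi,i}$. Let $T_0$ be a multiple of all the numbers $Da_{\pi,i}$, so large that the $a_{\pi,i}$ and $k_{\pi,i}a_{\pi,i}$ remain distinct modulo $T_0$ and $|a_{\pi,i}|<T_0$. Put $T_1=T_0\prod_\pi d(\pi)$ and
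\[
c_{\pi,n}:=T_1\left(n+\frac{o(\pi)}{d(\pi)}\right)\qquad(n\ge0).
\]
Each $c_{\pi,n}$ is a positive multiple of $T_0$.

Let $X_{\pi,i}$ be the progression $c_{\pi,0}+a_{\pi,i}\bmod T_1$. The sets $X_{\pi,i}$ and $k_{\pi,i}X_{\pi,i}$ are pairwise disjoint, since they lie in distinct classes modulo $T_0$. Dividing the fraction $(c_{\pi,0}+a_{\pi,i})/T_1$ through by $a_{\pi,i}$ gives a numerator congruent to $1$ and a denominator congruent to $0$ modulo $D$. So the type of $X_{\pi,i}$ has denominator divisible by $D$. Lemma~\ref{le:supply} therefore gives a disjoint decomposition
\[
S=S^*\cup\bigcup_{\pi,i}S_{\pi,i},
\]
in which $S_{\pi,i}$ is a progression of the same type as $X_{\pi,i}$. Its modulus $m_{\pi,i}$ is divisible by $D$, hence by $k_{\pi,i}$.

\emph{Step 2: an auxiliary ideal.} The \emph{cluster} $(\pi,n)$ consists of the four parts $c_{\pi,n}+a_{\pi,i}$. Here $n\ge0$ if $\pi$ is a letter, while $n=0$ if $\pi$ is a head. If a partition contains these four parts with multiplicities $f^{(1)},\ldots,f^{(4)}$, the \emph{state} of the cluster is the monomial $\prod_iy_i^{\lfloor f^{(i)}/b_\pi\rfloor}$. The cluster is \emph{lit} if its state is not in $\Delta_0$.

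Let $\cJ$ be the set of partitions with parts in the sets $X_{\pi,i}$ and $k_{\pi,i}X_{\pi,i}$ such that
\begin{enumerate}
\item every cluster has its state in $\Delta_1$;
\item at most one head is lit, at most one letter is lit for each $n$, and the lit clusters form a chain when the empty places are filled with $\varnothing$;
\item a part in $X_{\pi,i}$ that belongs to no cluster occurs fewer than $k_{\pi,i}$ times;
\item a part in $k_{\pi,i}X_{\pi,i}$ occurs fewer than $9m_{\pi,i}/k_{\pi,i}$ times.
\end{enumerate}
Removing a part keeps every state in $\Delta_1$ and lights no new cluster. Moreover, replacing a term of a chain by $\varnothing$ gives a chain. Hence $\cJ$ is closed under removing parts. Its conditions bound all multiplicities, have bounded range, and are periodic for large parts. So $\cJ$ is a local ideal.

To count it, put $y_i=q^{b_\pi(c_{\pi,n}+a_{\pi,i})}$ for the cluster $(\pi,n)$. The relations of Lemma~\ref{le:gadget} hold, and
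\[
y_2^2y_3=q^{3b_\pi c_{\pi,n}}=q^{L(d(\pi)n+o(\pi))},\qquad L:=9T_1.
\]
The remainders of the $f^{(i)}$ modulo $b_\pi$ are unrestricted. Thus an unlit cluster contributes exactly as if each of its parts occurred fewer than $k_{\pi,i}$ times. A lit cluster contributes the same amount times $y_2^2y_3$. Summing over chains, we find that the parts in the sets $X_{\pi,i}$ contribute
\[
P_S(q^L)\prod_{\pi,i}\frac{P_{X_{\pi,i}}}{P_{k_{\pi,i}X_{\pi,i}}}.
\]
The progressions $9m_{\pi,i}X_{\pi,i}$ and $LS_{\pi,i}$ have the same type and modulus, so they coincide. By \eqref{eq:glaisher}, condition (4) contributes $\prod P_{k_{\pi,i}X_{\pi,i}}/P_{LS_{\pi,i}}$. The generating function of $\cJ$ is therefore
\begin{equation}\label{eq:J}
P_{LS^*}\prod_{\pi,i}P_{X_{\pi,i}}.
\end{equation}

\emph{Step 3: the ideal.} Let $m$ be a common multiple of $M$ and all $m_{\pi,i}$. Then $S$ contains no multiple of $m$. Let $\cI$ consist of the partitions with parts in $S$ or divisible by $m$ such that
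\begin{itemize}
\item a part in $S_{\pi,i}$ occurs fewer than $mT_1/m_{\pi,i}$ times;
\item a part in $S^*$ occurs fewer than $mL$ times;
\item the parts divisible by $m$, when divided by $m$, form a member of $\cJ$.
\end{itemize}
This is a local ideal. Since $(mT_1/m_{\pi,i})S_{\pi,i}=mX_{\pi,i}$, the parts in $S$ contribute $P_S$ divided by the value of \eqref{eq:J} at $q^m$. The multiples of $m$ contribute this value. Hence $\cI$ has generating function $P_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suf}]
Apply Proposition~\ref{pr:colored} with $\bx=[S]$, and with $\by=0$ or $\by=[S']$. It gives $P_S\in\cC$, and Theorem~\ref{th:uncolor} finishes the proof.
\end{proof}

\section{The necessary condition}\label{sec:nec}

We compare the expansions of the two sides at $q=1$, as Zagier~\cite{Zag2007} did in testing the modularity of Nahm sums. The absence of a logarithmic term gives only the case $k=1$ of \eqref{eq:balanced}. The other cases come from the denominators of the higher coefficients.

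\begin{proposition}\label{pr:asym}
Let $G\in\cC$. As $t\to0^+$, there is an asymptotic expansion
\[
\log G(e^{-t})\sim\sum_{j\ge-1}c_jt^j.
\]
If $c_j\in\Q$ for all $j\ge1$, then for all but finitely many primes $p$, the sequence $((j+1)!\,c_j)_{j\ge1}$ is $p$-adically bounded.
\end{proposition}

\subsection{The expansion}\label{sec:expansion}

Take a linked system for $G$. Let $A(x,q)$ be the matrix indexed by letters whose $(\pi,\pi')$ entry is $x^{d(\pi')}q^{o(\pi')+d(\pi')}$ if $\pi'\in\cL(\pi)$, and $0$ otherwise. Summing over the head and the first letter gives a nonzero row vector $U(q)$ over $\N[q]$ with
\begin{equation}\label{eq:product}
G(q)=U(q)\lim_{n\to\infty}A(1,q)A(q,q)\cdots A(q^n,q)\mathbf1\qquad(0<q<1),
\end{equation}
where $\mathbf1$ is the column vector of ones.

For $0<x\le1$, the row and the column of $\varnothing$ in $A(x,1)$ are positive, so this matrix is primitive. Every row of $A(0,q)$ is the unit vector at $\varnothing$. Hence, for $0\le x\le1$, the spectral radius $\rho(x)>0$ of $A(x,1)$ is a simple eigenvalue. It has a positive eigenvector $v_0(x)$, which we normalize to have entry $1$ at $\varnothing$. Both $\rho$ and $v_0$ are algebraic functions, analytic on $[0,1]$, with $\rho(0)=1$ and $v_0(0)=\mathbf1$.

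We solve the equation
\begin{equation}\label{eq:wkb}
A(x,q)\,v(xq,q)=R(x,q)\,v(x,q)
\end{equation}
in formal series $v=\sum_mv_m(x)(q-1)^m$ and $R=\sum_mR_m(x)(q-1)^m$. Here $R_0=\rho$, and $v_m$ has entry $0$ at $\varnothing$ for $m\ge1$. Write $A=\sum_iA_i(x)(q-1)^i$ and $\partial^{[k]}=\frac1{k!}(d/dx)^k$. Then \eqref{eq:wkb} reads
\begin{equation}\label{eq:recursion}
(A_0-\rho)v_m-R_mv_0=\sum_{0<i<m}R_iv_{m-i}-\sum_{\substack{i+k+l=m\\l<m}}A_i\,x^k\partial^{[k]}v_l\qquad(m\ge1).
\end{equation}
Because $\rho$ is simple, the left-hand side is an invertible linear function of $(v_m,R_m)$. Let $E(x)$ be the matrix of its inverse. This determines $v_m$ and $R_m$ as rational functions of $x$ and $\rho$, analytic on $[0,1]$. By induction, they vanish at $x=0$ for $m\ge1$.

Let $v^J$ and $R^J$ be the truncations after $(q-1)^J$, and put $q=e^{-t}$. For small $t$ they are bounded below by a positive constant on $[0,1]$. They satisfy \eqref{eq:wkb} exactly at $x=0$. Hence, entrywise and uniformly on $[0,1]$,
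\[
A(x,q)v^J(xq,q)=R^J(x,q)v^J(x,q)\big(1+O(xt^{J+1})\big).
\]
As $A$ is nonnegative, this estimate can be iterated along $x=1,q,q^2,\ldots$. Since $v^J(q^n,q)\to\mathbf1$ and $\sum_nq^n=O(1/t)$, formula \eqref{eq:product} yields
\[
\log G(q)=\log\big(U(q)v^J(1,q)\big)+\sum_{n\ge0}\log R^J(q^n,q)+O(t^J).
\]

Write $\log R(x,e^{-t})=\sum_j\ell_j(x)t^j/j!$ and $\theta=x\,d/dx$. Every $\ell_j$ is analytic on $[0,1]$ and vanishes at $0$. The Euler--Maclaurin formula, with Bernoulli numbers $B_i$ and $B_1=-1/2$, gives
\[
\sum_{n\ge0}\ell_j(e^{-nt})\sim\frac1t\int_0^1\ell_j\,\frac{dx}x-\sum_{i\ge1}\frac{B_i}{i!}\big((-\theta)^{i-1}\ell_j\big)(1)\,t^{i-1}.
\]
This proves the first assertion of Proposition~\ref{pr:asym}. It also shows that, for $j\ge1$,
\begin{equation}\label{eq:cj}
(j+1)!\,c_j=\int_0^1\ell_{j+1}\,\frac{dx}x+\alpha_j,
\end{equation}
where
\[
\alpha_j=(j+1)\,\partial_t^j\log\big(U(e^{-t})v(1,e^{-t})\big)\Big|_{t=0}-\sum_{i=1}^{j+1}\binom{j+1}iB_i\big((-\theta)^{i-1}\ell_{j+1-i}\big)(1).
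\]

\subsection{A $p$-adic bound}

Let $Y$ be the smooth projective curve of the algebraic function $\rho$. The branch $\rho$ lifts $[0,1]$ to a path $\gamma$ on $Y$, from a point $O$ over $0$ to a point $O'$ over $1$. Let $Z$ be the finite set consisting of the poles of $x$, $\rho^{\pm1}$, $v_0$ and $E$, the zeros of $dx$, and the zeros of $x$ other than $O$. It is nonempty and disjoint from $\gamma$. Choose a number field $K\subset\mathbb C$ over which $Y$, $x$, $\rho$, $O$, $O'$ and the points of $Z$ are defined.

The functions $v_m$ and $R_m$ are regular outside $Z$, and their poles have order $O(m)$. To see this, let $C_0$ bound the pole orders of $A_i$, $v_0$ and $E$, as well as the increase caused by one differentiation and one multiplication by $x$. Induction on \eqref{eq:recursion} then gives the bound $4C_0(2m-1)$ for $m\ge1$.

Let $\fp$ be a prime of $K$ above $p$, with local ring $\cO_\fp$ and absolute value normalized by $|p|=1/p$. We call a function on $Y$ over $K$ \emph{integral} if it is regular outside $Z$ and its Taylor series at $O'$, in powers of $x-1$, has coefficients in $\cO_\fp$. After discarding finitely many $p$, we may assume the following.
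\begin{itemize}
\item The functions $\rho^{\pm1}$ and the entries of $v_0$ and $E$ are integral, by Eisenstein's theorem on algebraic power series. Also, $U(1)v_0(1)$ is a unit of $\cO_\fp$.
\item The curve $Y$ has a smooth proper model over $\cO_\fp$ with geometrically connected fibers, on which the points of $Z\cup\{O,O'\}$ have distinct reductions. The function $x$ is regular on this model outside $Z$, and $x-1$ is a local parameter along $O'$.
\end{itemize}
A nonzero function on the special fiber has a nonzero expansion at $O'$. Hence an integral function is regular on the model outside $Z$.

The operators $\partial^{[k]}$ preserve integrality, so all $v_m$ and $R_m$ are integral by \eqref{eq:recursion}. Let $h_m$ be the coefficient of $(q-1)^{m-1}$ in $\partial_qR/R$. It is integral, vanishes at $O$, and has poles of order $O(m)$. In terms of the Stirling numbers $S(j,m)$ of the second kind,
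\begin{equation}\label{eq:stirling}
\ell_j=(-1)^j\sum_{m=1}^j(m-1)!\,S(j,m)\,h_m\qquad(j\ge1).
\end{equation}
So $\ell_j$ is integral for $j\ge1$, and so is $\theta\ell_0=\theta\rho/\rho$. The logarithmic derivative of $U(q)v(1,q)$ lies in $\cO_\fp[[q-1]]$. Finally, $pB_i\in\cO_\fp$ by the von Staudt--Clausen theorem. We conclude that
\begin{equation}\label{eq:alpha}
p\,\alpha_j\in\cO_\fp\qquad(j\ge1).
\end{equation}

The integrals in \eqref{eq:cj} need not be algebraic. We therefore fix a $K$-linear map $\varpi:\mathbb C\to K$ with $\varpi(1)=1$. For a differential $\omega$ over $K$ that is regular outside $Z$, we put $\Lambda(\omega)=\varpi(\int_\gamma\omega)$. The next lemma is the usual estimate for reducing poles in $p$-adic cohomology; compare~\cite{Ked2001}.

\begin{lemma}\label{le:reduce}
There is a constant $C$ such that $|\Lambda(f\,dx)|\le Cm$ for every $m\ge1$ and every integral function $f$ with poles of order at most $m$.
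\end{lemma}

\begin{proof}
Fix $m_0$ larger than twice the genus, so that $H^1(\cO(m_0Z))=0$ on the model. The poles of $f\,dx$ have order at most $m'$, for some $m'=m+O(1)$ with $m'\ge m_0$. Let $e=\operatorname{lcm}(1,\ldots,m')$, so that $|e|^{-1}\le m'$.

Expand $ef\,dx$ in a local parameter along each point of $Z$. The terms with poles of order at least $2$ have a primitive with coefficients in $\cO_\fp$. By the vanishing of $H^1$, there is a function $g$, regular on the model outside $Z$, that agrees with each of these primitives up to a pole of order at most $m_0$. Then $ef\,dx-dg$ is a section of $\Omega^1((m_0+1)Z)$ over the model. These sections form a finitely generated $\cO_\fp$-module, on which $\Lambda$ is bounded. Since $\Lambda(dg)=g(O')-g(O)\in\cO_\fp$, the lemma follows.
\end{proof}

Suppose now that the $c_j$ with $j\ge1$ are rational. Applying $\varpi$ to \eqref{eq:cj} gives
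\[
(j+1)!\,c_j=\Lambda(\ell_{j+1}\,dx/x)+\alpha_j.
\]
The functions $h_m/x$ are integral, with poles of order $O(m)$. By \eqref{eq:stirling} and Lemma~\ref{le:reduce}, the first term has absolute value at most a constant times $\sup_mm\,|(m-1)!|$, which is finite. Together with \eqref{eq:alpha}, this proves Proposition~\ref{pr:asym}.

\subsection{The product side}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
In both cases of the theorem we have $P_S\in\cC$. Below, $a$ runs over $S\cap[1,M]$, and $\langle y\rangle$ is the representative of $y$ modulo $1$ in $(0,1]$. Using Bernoulli polynomials, put
\[
\kappa(k)=\sum_aB_1(\langle ka/M\rangle).
\]
The Mellin transform of $\log P_S(e^{-t})$ is $\Gamma(s)\zeta(s+1)L(s)$, where $L(s)=\sum_{n\in S}n^{-s}$. We have $L(-j)=-\frac{M^j}{j+1}\sum_aB_{j+1}(a/M)$ for $j\ge0$. Shifting the contour gives
\[
\log P_S(e^{-t})\sim\frac{c_{-1}}t+\kappa(1)\log t+c_0+\sum_{j\ge1}\frac{(-1)^j}{j!}\zeta(1-j)L(-j)\,t^j.
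\]
Proposition~\ref{pr:asym} shows first that $\kappa(1)=0$. Since the coefficients with $j\ge1$ are rational, it also shows that for every large prime $p$, the numbers
\[
(j+1)!\,c_j=\frac{B_j}j\,M^j\sum_aB_{j+1}(a/M)\qquad(\text{$j\ge2$ even})
\]
are $p$-adically bounded. Take $j=(p-1)p^n$ and let $n\to\infty$. Then $|B_j/j|_p=p^{n+1}$, and therefore
\begin{equation}\label{eq:limit}
\sum_aB_{j+1}(a/M)\to0\qquad\text{in }\Q_p.
\end{equation}

We compute this limit directly. For $y=a/M$, the multiplication formula gives
\[
B_{j+1}(y)=\sum_{i=0}^{p-1}p^jB_{j+1}\Big(\frac{y+i}p\Big).
\]
Exactly one $i$ makes $y'=(y+i)/p$ a $p$-adic integer. Then $y'=\langle ka/M\rangle$ with $kp\equiv1\pmod M$, and the corresponding term tends to $0$. For every other $i$, the number $w=y+i$ is a $p$-adic unit, and
\[
p^jB_{j+1}(w/p)=\sum_{h\ge0}\binom{j+1}hB_hp^{h-1}w^{j+1-h}\longrightarrow\frac wp-\frac12=B_1(w/p).
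\]
Here we used that $w^j\to1$, that $\binom{j+1}h\to0$ for $h\ge2$, and that the $h$th term is divisible by $p^{h-2}$. The multiplication formula for $B_1$ now shows that $B_{j+1}(y)\to B_1(y)-B_1(y')$.

Thus \eqref{eq:limit} says that $\kappa(k)=\kappa(1)=0$. By Dirichlet's theorem, this holds for every $k$ coprime to $M$. Finally, $\kappa(1)+\kappa(-1)$ equals $1$ if $M\in S$, and $0$ otherwise. Hence $M\notin S$, and $S$ is balanced.
\end{proof}

\section{The classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The symbol $[1/2]$ is standard, because $[1/2]\sim[1/4]+[3/4]$. So (i) follows at once from Theorems~\ref{th:nec} and~\ref{th:suf}.

For (ii), we show that $[S]$ is standard when $S$ is balanced. The left-hand side of \eqref{eq:balanced} extends linearly to combinations of symbols with denominators dividing $M$. It vanishes on $[1/2]$ and on the multiplication relations among these symbols.

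If $M=2p^n$ with $p$ odd, we discard $[1/2]$. We then replace every other symbol $[x+1/2]$ of even denominator by $[2x]-[x]$, where $x$ has odd denominator. Now, in both cases, all denominators divide $p^n$. By further splittings, we arrive at a combination $\sum_af(a)[a/p^n]$ over $a\in(\Z/p^n\Z)^\times$ with
\[
\sum_af(a)B_1(\{ka/p^n\})=0\qquad\text{for all $k$ coprime to $p$}.
\]
For each odd character $\chi$ modulo $p^n$, we have $\sum_a\chi(a)B_1(\{a/p^n\})=-L(0,\chi)$. This is nonzero, since $p$ divides the conductor of $\chi$. Hence $f$ is orthogonal to all odd characters, so $f$ is even and the combination is standard. When $M$ is prime, no reduction is needed and $f$ is the indicator function of $S$.

For (iii), the union $S\cup MS$ is disjoint, and $[S\cup MS]\sim2[S]$. If it admits an identity, then it is balanced, and hence so is $S$.

Conversely, let $S$ be balanced, and write $\bar\bx$ for the image of $\bx=[S]$ under $[x]\mapsto[-x]$. Koblitz and Ogus~\cite{KO1979} proved that \eqref{eq:balanced} makes $\bx$ a rational combination of the relations \eqref{eq:rel}. So a positive multiple of $\bx-\bar\bx$ is an integer combination of multiplication relations. Kubert~\cite{Kub1979} proved that the quotient of $\Z[\Q/\Z]$ by all multiplication relations, including those at $x=0$, is torsion-free. The relations at $x=0$ are the elements $-\Sigma_N$, which are standard. Hence $\bx-\bar\bx$ is standard, and so is $2\bx=(\bx+\bar\bx)+(\bx-\bar\bx)$. Theorem~\ref{th:suf} now applies to $S\cup MS$.
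\end{proof}

Two questions remain open. By Theorem~\ref{th:suf}, whether a balanced set admits an identity depends only on its class modulo the standard elements. These classes lie in an elementary abelian $2$-group, the gap group studied by Yamamoto~\cite{Yam1975}. The residues $1,4,5,9,11$ modulo $12$ are balanced but are not generated by the relations \eqref{eq:rel} among twelfths. They nevertheless form one of the product sides found by Kanade and Russell~\cite{KR2019} and established by Rosengren~\cite{Ros2019}. This suggests that every balanced set admits an identity, and one identity for each generator of the gap group would prove it.

The second question is which sets remain if the initial conditions may only forbid patterns, or are not allowed at all. Theorem~\ref{th:nec} applies to both variants, but our construction does not.

\end{document}
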